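\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Pb}{\overline{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Sharp Liouville theorem and blow-up phenomena for Schr\"odinger equations without gauge invariance on stratified groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We study the equation $\pa_tu-i\LL u=|u|^p$, where $\LL$ is a sub-Laplacian on a non-abelian stratified Lie group of homogeneous dimension $Q$. The usual test function argument excludes global solutions only up to the Fujita exponent $1+2/Q$. We prove that a nonzero weak solution defined for all real times exists if and only if $p>Q/(Q-2)$. The same number is the exact threshold for nonexistence of global weak solutions of the Cauchy problem under the usual sign condition on the real part of the initial value. Upper bounds for the lifespan are given, including the critical case. Nonexistence is proved by testing with holomorphic functions of a travelling complex phase, and existence by convex integration.}
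\end{quote}

\tableofcontents

\section{Introduction}

The subject of this paper is the Schr\"odinger equation without gauge invariance
\begin{equation}\label{eq}
\pa_tu-i\LL u=|u|^p,\qquad (t,x)\in\R\times G,
\end{equation}
together with its Cauchy problem
\begin{equation}\label{cp}
\begin{cases}
\pa_tu-i\LL u=|u|^p, &(t,x)\in(0,T)\times G,\\
u(0,x)=f(x), &x\in G.
\end{cases}
\end{equation}
Here $p>1$, the unknown $u$ is complex-valued, and $G$ is a stratified (Carnot) group. Thus $G$ is simply connected and its Lie algebra is $V_1\oplus\dots\oplus V_r$, with $[V_1,V_j]=V_{j+1}$, $V_r\ne0$ and $V_{r+1}=0$. The operator $\LL=X_1^2+\dots+X_m^2$ is built from a basis of $V_1$, viewed as left-invariant vector fields, and $Q=\sum_jj\dim V_j$ is the homogeneous dimension. Multiplying $u$ by a constant reduces $i\pa_tu+\LL u=\lambda|u|^p$, $\lambda\in\mathbb C\setminus\{0\}$, to \eqref{eq}. We always assume that $G$ is \emph{non-abelian}, so that $r\ge2$ and $Q\ge4$. Our aim is to find the exact range of $p$ in which \eqref{eq} has no solution other than zero.

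For the Laplacian on $\R^n$, the study of small data blow-up for \eqref{cp} goes back to Ikeda--Wakasugi \cite{IW}. They showed that there is no global solution if $1<p\le1+2/n$ and $f\in L^2$ satisfies
\begin{equation}\label{sign}
\re f\in L^1,\qquad \int\re f\,dx>0.
\end{equation}
Lifespan estimates and results for slowly decaying or singular data were given by Ikeda--Inui \cite{II}, Fujiwara--Ozawa \cite{FO} and Ikeda--Sobajima \cite{IS}. For larger powers, dispersion produces small global solutions (see Strauss \cite{St} and Cazenave--Weissler \cite{CW}).

Nonexistence problems on the Heisenberg group $\HH^n$, for which $Q=2n+2$, have also been studied for a long time. Pohozaev--V\'eron \cite{PV} proved nonexistence, under sign conditions on the data in the evolution cases, in the following ranges.
\begin{itemize}
\item $1<p\le Q/(Q-2)$ for $-\LL u\ge|u|^p$ (see also Birindelli--Capuzzo Dolcetta--Cutr\`i \cite{BCC}).
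\item $1<p\le1+2/Q$ for $\pa_tu-\LL u\ge|u|^p$.
\item $1<p\le(Q+1)/(Q-1)$ for $\pa_t^2u-\LL u\ge|u|^p$.
\end{itemize}
The Fujita exponent $1+2/Q$ is known to be critical for the heat equation on stratified and more general groups (Zhang \cite{Zh}, Ruzhansky--Yessirkegenov \cite{RY}), and for the damped wave equation on low-dimensional Heisenberg groups (Georgiev--Palmieri \cite{GP}).

For \eqref{eq}, the argument of \cite{IW} uses only scaling, so it carries over to $G$ and covers $p\le1+2/Q$. To our knowledge, no larger range was known on any non-abelian group, and the true threshold was not known either. The Euclidean existence theory is of little help here, since Bahouri--G\'erard--Xu \cite{BGX} found that the Schr\"odinger flow on $\HH^n$ transports some waves without any dispersion (see also G\'erard--Grellier \cite{GG} and Gassot \cite{Ga}).

The first purpose of this paper is to determine the threshold on every non-abelian stratified group. With no condition at infinity, we prove that
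\begin{equation}\label{main}
\text{\eqref{eq} has a nonzero weak solution}
\quad\Longleftrightarrow\quad p>\frac{Q}{Q-2}.
\end{equation}
Thus the threshold is that of the stationary problem. The second purpose is to treat \eqref{cp}. We show that \eqref{sign} rules out global weak solutions exactly when $p\le Q/(Q-2)$, and that in this range
\[
{\rm LifeSpan}(\ep f)\le
\begin{cases}
C\ep^{-(\frac1{p-1}-\frac{Q-2}2)^{-1}}&\text{if }1<p<\frac Q{Q-2},\\[3pt]
\exp(C\ep^{-(p+3)})&\text{if }p=\frac Q{Q-2}
\end{cases}
\]
for small $\ep>0$. In particular, small smooth solutions of the quadratic equation on $\HH^1$ can blow up, although they are global on $\R^4$, which has the same homogeneous dimension.

For nonexistence we use the test function method (see Mitidieri--Pohozaev \cite{MP}). Exact linear solutions were used as test functions for wave equations by Yordanov--Zhang \cite{YZ}, and in combination with cut-off functions by Ikeda--Sobajima--Wakasa \cite{ISW}. The averaging over scales in our critical lifespan estimate is taken from \cite{IS,ISW}. On $\HH^n$ our linear solutions are non-dispersive waves of the kind found in \cite{BGX}. The new points are that such waves exist on every non-abelian group, that they can decay quadratically and still have positive real part, and that they admit suitable cut-off functions. For existence we use convex integration in the manner of De Lellis--Sz\'ekelyhidi \cite{DS}, with concentrated building blocks as in Modena--Sz\'ekelyhidi \cite{MS}. Rough solutions of the stationary Euclidean equation were constructed by other methods by Pacard \cite{Pa} and Chen--Lin \cite{CL}.

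Section \ref{sec:demo} presents the nonexistence argument in its simplest setting, and Section \ref{sec:pre} prepares the tools for general groups. Each later section opens with its results. Section \ref{sec:sub} treats $p\le Q/(Q-2)$ and Section \ref{sec:super} treats $p>Q/(Q-2)$; the equivalence \eqref{main} is the combination of Propositions \ref{prop:liou} and \ref{prop:exist}. In Section \ref{sec:L2} we show that on some groups, including $\HH^1$, there are $L^2$ data with no local solution for any $p>1$.

\section{A short proof of nonexistence on $\HH^1$ for $1<p<2$}\label{sec:demo}

We first fix notation, valid on any $G$. Put $p'=p/(p-1)$ and
\[
P=\pa_t-i\LL,\qquad \Pb=\pa_t+i\LL,\qquad \nabla\phi\cdot\nabla\psi=\sum_{j=1}^mX_j\phi\,X_j\psi .
\]
The last product involves no complex conjugation. We integrate with respect to the Haar measure, which is the Lebesgue measure in exponential coordinates. We fix an integer $l\ge2p'$ and a nonincreasing $\eta\in C^\infty([0,\infty))$ with $\eta=1$ on $[0,\frac12]$ and $\eta=0$ on $[1,\infty)$. Note that $\eta^{l-2}\le(\eta^l)^{1/p}$.

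\begin{definition}
Let $f\in L^1_{\rm loc}(G)$ and $0<T\le\infty$. A \emph{weak solution} of \eqref{cp} is a function $u\in L^p_{\rm loc}([0,T)\times G)$ such that
\begin{equation}\label{weak}
\iint|u|^p\phi\,dx\,dt+\int f(x)\phi(0,x)\,dx=-\iint u\,\Pb\phi\,dx\,dt
\end{equation}
for all $\phi\in C_c^\infty([0,T)\times G)$. It is \emph{global} if $T=\infty$. An \emph{entire weak solution} is a function $u\in L^p_{\rm loc}(\R\times G)$ which satisfies \eqref{eq} in the sense of distributions, that is, \eqref{weak} without the term containing $f$, for all $\phi\in C_c^\infty(\R\times G)$.
\end{definition}

The group $\HH^1$ has $Q=4$, coordinates $(z,s)\in\R^2\times\R$, and $X_1=\pa_{z_1}-\frac12z_2\pa_s$, $X_2=\pa_{z_2}+\frac12z_1\pa_s$.

\begin{proposition}
If $G=\HH^1$ and $1<p<2$, then every entire weak solution is zero.
\end{proposition}

\begin{proof}
The function $w=1+\frac14|z|^2+is-it$ satisfies $\Pb w=0$ and $\nabla w\cdot\nabla w=0$. Hence $\Pb w^{-\beta}=0$ for $0<\beta<1$. Moreover, $\re w^{-\beta}\ge\cos(\frac{\pi\beta}2)|w|^{-\beta}$ because $\re w>0$.

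Put $\psi=\eta(R^{-4}(t^2+s^2+|z|^4))^l$. Then
\[
|\Pb\psi|\le CR^{-2}\psi^{1/p},\qquad |\nabla\psi\cdot\nabla w|\le CR^{-2}|z|^2\psi^{1/p}.
\]
Since $|z|^2\le4|w|$, we get $|\Pb(\psi w^{-\beta})|\le CR^{-2}|w|^{-\beta}\psi^{1/p}$. We test with $\psi w^{-\beta}$, take real parts, and apply H\"older's inequality. Using $|w|\ge|t-s|$, we find
\[
\iint|u|^p|w|^{-\beta}\psi\,dx\,dt\le CR^{-2p'}\iint_{{\rm supp}\,\psi}|w|^{-\beta}\,dx\,dt\le CR^{6-2\beta-2p'} .
\]
As $p'>2$, the last exponent is negative for $\beta$ close to $1$. Letting $R\to\infty$ gives $u=0$.
\end{proof}

\begin{remark}
The usual argument is the case $\beta=0$. The critical power needs $\beta=1$, for which $\re w^{-1}$ is no longer comparable to $|w|^{-1}$. On a general group the bound for $\nabla\psi\cdot\nabla w$ also requires a special choice of $\psi$. The next section deals with both points.
\end{remark}

\section{Preliminaries for general groups}\label{sec:pre}

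We write $x=\exp(\xi_1+\dots+\xi_r)$ with $\xi_j\in V_j$. For $R>0$, the dilation $x\mapsto Rx$ is the automorphism which multiplies $\xi_j$ by $R^j$. It multiplies the Haar measure by $R^Q$. With $M=r!$ and Euclidean norms on the $V_j$, we put
\[
|x|=\Big(\sum_{j=1}^r\|\xi_j\|^{2M/j}\Big)^{1/(2M)} .
\]
Then $|x|^{2M}$ is a polynomial, $|Rx|=R|x|$, $|x^{-1}|=|x|$ and $|xy|\le C(|x|+|y|)$; see \cite{FS}. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $G$, $\LL$, $p$ and the fixed auxiliary choices.

\subsection{Linear solutions with positive real part}

Choose a nonzero linear functional $\ell$ on $V_2$. The skew form $\ell([\cdot,\cdot])$ on $V_1$ is nonzero because $V_2=[V_1,V_1]$. Let $2k\ge2$ be its rank. An orthogonal change of the basis $X_1,\dots,X_m$ leaves $\LL$ unchanged, so we may assume that
\[
\ell([X_j,X_{k+j}])=b_j>0\qquad(1\le j\le k)
\]
and that $\ell([X_j,X_{j'}])=0$ for all other pairs $j<j'$. We normalize $\ell$ by $\sum_jb_j=1$. Writing $\xi_1=\sum_{j=1}^mz_jX_j$, we define
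\[
z=(z_1,\dots,z_{2k}),\qquad q=\frac14\sum_{j=1}^kb_j(z_j^2+z_{k+j}^2),\qquad s=\ell(\xi_2).
\]
For $\zeta\in\mathbb C$ with $\re\zeta>0$ and for $0<\alpha\le1$, set
\[
w_\pm=\zeta+q\pm is-it,\qquad W_\alpha=\tfrac12(w_+^{-\alpha}+w_-^{-\alpha}),\qquad \Theta=\max_\pm|w_\pm|^{-1},
\]
with the principal branch of the power.

\begin{lemma}\label{lem:W}
The following assertions hold.
\begin{itemize}
\item[\bf(i)] $\Pb w_\pm^{-\alpha}=0$.
\item[\bf(ii)] $|X_jw_\pm|\le C|z|$ for $j\le2k$, and $X_jw_\pm=0$ for $j>2k$.
\item[\bf(iii)] $\re W_\alpha\ge\frac12\cos(\frac{\pi\alpha}2)\Theta^\alpha$, $\ \re W_1>\frac12q\Theta^2$, and $|W_\alpha|\le(\re\zeta)^{-\alpha}$.
\item[\bf(iv)] If $\zeta$ is real, then $W_\alpha(0,x)$ is real and positive.
\end{itemize}
\end{lemma}

\begin{proof}
By the Baker--Campbell--Hausdorff formula, right multiplication by $\exp(\tau X)$ with $X\in V_1$ changes $(\xi_1,\xi_2)$ into $(\xi_1+\tau X,\ \xi_2+\frac\tau2[\xi_1,X])$. Hence, for $j\le k$,
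\[
X_jq=\tfrac12b_jz_j,\quad X_{k+j}q=\tfrac12b_jz_{k+j},\quad
X_js=-\tfrac12b_jz_{k+j},\quad X_{k+j}s=\tfrac12b_jz_j,
\]
and the remaining fields annihilate $q$ and $s$. This gives (ii). It also gives $\LL q=1$, $\LL s=0$, $|\nabla q|=|\nabla s|$ and $\nabla q\cdot\nabla s=0$. Therefore $\Pb w_\pm=0$ and $\nabla w_\pm\cdot\nabla w_\pm=0$, and the chain rule yields (i). Assertion (iii) follows from $\re w_\pm=\re\zeta+q>0$. For (iv), note that $w_-=\overline{w_+}$ at $t=0$.
\end{proof}

\subsection{Cut-off functions and their properties}

Define
\[
\Pi(x)=x\exp\Big(-\sum_{j=1}^{2k}z_jX_j\Big),\qquad
\rho(t,x)=\big(t^M+q(x)^M+|\Pi(x)|^{2M}\big)^{1/(2M)} .
\]
The map $\Pi$ is polynomial, commutes with dilations and fixes every point with $z=0$. Since $M$ is even, $\rho$ is smooth and positive away from the origin, and $\rho(R^2t,Rx)=R\rho(t,x)$. The set $\{\rho\le R\}$ is compact and has measure $CR^{Q+2}$. On it we have $|t|\le R^2$, $q\le R^2$ and $|s|\le CR^2$. We put
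\[
\psi_R=\eta(\rho/R)^l,\qquad \psi_R^*=\psi_R\,\mathbf 1_{\{\rho\ge R/2\}}.
\]
The constants in the next two lemmas do not depend on $\zeta$ or $R$.

\begin{lemma}\label{lem:cut}
For $0<\alpha\le1$ and $R>0$,
\[
|\Pb(\psi_RW_\alpha)|\le CR^{-2}\Theta^\alpha(\psi_R^*)^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $z(x)=0$ and $j\le2k$. Then $\Pi(x\exp(\tau X_j))=x$ and $q(x\exp(\tau X_j))=O(\tau^2)$. Hence the smooth compactly supported function $X_j(\eta(\rho))$ vanishes on $\{z=0\}$, and so it is bounded by $C|z|$. By Lemma \ref{lem:W} (ii) and scaling,
\[
|\nabla\psi_R\cdot\nabla w_\pm|\le CR^{-2}q\,(\psi_R^*)^{1/p}.
\]
Scaling also gives $|\Pb\psi_R|\le CR^{-2}(\psi_R^*)^{1/p}$. Finally, by Lemma \ref{lem:W} (i),
\[
\Pb(\psi_Rw_\pm^{-\alpha})=w_\pm^{-\alpha}\Pb\psi_R-2i\alpha\,w_\pm^{-\alpha-1}\nabla\psi_R\cdot\nabla w_\pm ,
\]
and the claim follows from $q\le|w_\pm|$.
\end{proof}

\begin{lemma}\label{lem:int}
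For $0\le\gamma\le\frac32$, $0<\sigma\le1$ and $R>0$,
\[
\iint_{\{\rho\le R,\ q\le\sigma R^2\}}\Theta^\gamma\,dx\,dt\le C\sigma^{1/4}R^{Q+2-2\gamma}.
\]
\end{lemma}

\begin{proof}
Replacing $\zeta$ by $\zeta/R^2$, we may assume $R=1$. We have $|w_\pm|^2\ge q\,|t-\im\zeta\mp s|$. Integration over $|t|\le1$ gives $\int\Theta^\gamma dt\le C|z|^{-\gamma}$. The integral of $|z|^{-\gamma}$ over $\{z\in\R^{2k};\,q\le\sigma\}$ is at most $C\sigma^{k-\gamma/2}\le C\sigma^{1/4}$, and the other coordinates range over a bounded set.
\end{proof}

\subsection{A priori inequalities for weak solutions}

Fix $\beta=1-\frac1{2p'}$. For a weak solution $u$ of \eqref{cp} and $R^2<T$, define
\begin{gather*}
I(R)=\iint|u|^p(\re W_1)\,\psi_R\,dx\,dt,\qquad
I^*(R)=\iint|u|^p(\re W_1)\,\psi_R^*\,dx\,dt,\\
D_\alpha(R)=\re\int f(x)(W_\alpha\psi_R)(0,x)\,dx,\qquad
N(R)=R^{2\beta-2}\max\{-D_\beta(R),0\}.
\end{gather*}
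For an entire weak solution we integrate over $\R\times G$, and put $D_\alpha=N=0$ and $T=\infty$.

\begin{lemma}\label{lem:key}
Let $p>1$ and $|\zeta|\le R^2<T$. Then
\begin{equation}\label{K1}
I(R)+D_1(R)\le C\big(R^{Q-2p'}+N(R)\big).
\end{equation}
If $p=Q/(Q-2)$, then also
\begin{equation}\label{K2}
I(R)+D_1(R)\le C\big(I^*(R)^{\frac1{p+4}}+N(R)\big).
\end{equation}
The constant $C$ is independent of $u$, $f$, $\zeta$ and $R$.
\end{lemma}

\begin{proof}
Consider the finite quantities
\[
E=R^{-2}\iint|u|\,\Theta\,(\psi_R^*)^{1/p}\,dx\,dt,\qquad
J=R^{2\beta-2}\iint|u|^p\Theta^\beta\psi_R\,dx\,dt .
\]
On $\{\rho\le R\}$ we have $\Theta\ge cR^{-2}$, and hence $R^{2\beta-2}\Theta^\beta\le C\Theta$. We take $\phi=\psi_RW_1$ and $\phi=R^{2\beta-2}\psi_RW_\beta$ in \eqref{weak} and pass to real parts. Lemmas \ref{lem:W} (iii) and \ref{lem:cut} give
\begin{equation}\label{IJ}
I+D_1\le CE,\qquad J\le C(E+N).
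\end{equation}

For $0<\sigma\le1$, let $E_\sigma$ be the part of $E$ coming from $\{q\le\sigma R^2\}$, so that $E_1=E$. Put
\[
\gamma=\Big(1-\frac\beta p\Big)p'=1+\frac1{2p}<\frac32 .
\]
By H\"older's inequality and Lemma \ref{lem:int},
\[
E_\sigma\le CR^{-2}\big(R^{2-2\beta}J\big)^{1/p}\big(\sigma^{1/4}R^{Q+2-2\gamma}\big)^{1/p'}
=CJ^{1/p}\big(\sigma^{1/4}R^{Q-2p'}\big)^{1/p'} .
\]
Thus \eqref{IJ} and Young's inequality yield
\begin{equation}\label{Es}
E_\sigma\le\tfrac12(E+N)+C\sigma^{1/4}R^{Q-2p'} .
\end{equation}
The choice $\sigma=1$ proves \eqref{K1}.

Now let $p=Q/(Q-2)$, so that $2p'=Q$ and $p\le2$. On $\{\rho\le R,\ q>\sigma R^2\}$, Lemma \ref{lem:W} (iii) shows that
\[
\Theta^p\le CR^{4-2p}\Theta^2\le C\sigma^{-1}R^{2-2p}\re W_1 .
\]
Therefore
\[
E-E_\sigma\le CR^{-2}\big(\sigma^{-1}R^{2-2p}I^*\big)^{1/p}R^{(Q+2)/p'}=C(I^*/\sigma)^{1/p}.
\]
Adding this to \eqref{Es}, we obtain
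\[
E\le N+C\sigma^{1/4}+C(I^*/\sigma)^{1/p}.
\]
If $0<I^*\le1$, we choose $\sigma=(I^*)^{4/(p+4)}$, and if $I^*=0$, we let $\sigma\to0$. In both cases \eqref{K2} follows from \eqref{IJ}. If $I^*>1$, then \eqref{K2} follows from \eqref{K1}.
\end{proof}

\section{The case $1<p\le Q/(Q-2)$}\label{sec:sub}

We begin with the Liouville theorem.

\begin{proposition}\label{prop:liou}
If $1<p\le Q/(Q-2)$, then every entire weak solution of \eqref{eq} is zero.
\end{proposition}

For the Cauchy problem we consider two classes of initial values.
\begin{itemize}
\item[\bf(A)] $f\in L^1_{\rm loc}(G)$, and the negative part of $\re f$ is integrable.
\item[\bf(B)] $f\in L^1(G)$.
\end{itemize}
Class (A) contains (B), and it places no condition on $\im f$ at infinity. In this class $\int\re f\,dx$ is defined in $(-\infty,\infty]$. We denote by ${\rm LifeSpan}(f)$ the supremum of all $T$ for which \eqref{cp} has a weak solution, and set it equal to $0$ if there is none.

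\begin{proposition}\label{prop:cp}
Let $1<p\le Q/(Q-2)$.
\begin{itemize}
\item[\bf(i)] If $f$ satisfies {\rm(A)} and $u$ is a global weak solution of \eqref{cp}, then
\[
\int_0^\infty\!\!\int_G|u|^p\,dx\,dt\le-\int_G\re f\,dx .
\]
If $f$ satisfies {\rm(B)}, then moreover $\int\im f\,dx=0$.
\item[\bf(ii)] Assume {\rm(A)} with $\int\re f\,dx>0$, or {\rm(B)} with $\int f\,dx\notin(-\infty,0]$. Then there is $C=C(G,\LL,p,f)$ such that, for $0<\ep\le1$,
\[
{\rm LifeSpan}(\ep f)\le
\begin{cases}
C\ep^{-(\frac1{p-1}-\frac{Q-2}2)^{-1}}&\text{if }p<\frac Q{Q-2},\\[3pt]
\exp(C\ep^{-(p+3)})&\text{if }p=\frac Q{Q-2}.
\end{cases}
\]
\end{itemize}
\end{proposition}

By (i), a nonzero integrable initial value has no global weak solution unless its integral is a negative real number. We do not claim that the bounds in (ii) are sharp.

\begin{remark}
Let $G=\HH^1$ and $p=2$. The Sobolev space $H^\nu$ associated with $\LL$ is an algebra for $\nu>2$ (see \cite{Fo,CRT}), and $e^{it\LL}$ is unitary on it. Hence \eqref{cp} is locally well-posed in $H^\nu$. Proposition \ref{prop:cp} shows that the $H^\nu$ norm blows up in finite time for every nonzero $f\in C_c^\infty(\HH^1)$ with $\int f\,dx\notin(-\infty,0)$, however small $f$ is. The Fujita range on this group is only $p\le3/2$.
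\end{remark}

\begin{remark}
Both propositions fail on the abelian group $\R^4$ with $p=2$. There, every small initial value in $L^2$ gives a solution for all real times \cite{CW}.
\end{remark}

\begin{proof}[Proof of Propositions \ref{prop:liou} and \ref{prop:cp}]
Note that $Q-2p'\le0$, with equality only for $p=Q/(Q-2)$. Under (A) we use only real $\zeta>0$, and under (B) any $\zeta$ with $\re\zeta>0$. We have $\beta<1$, and $\psi_R$ increases to $1$. Hence Lemma \ref{lem:W} (iii), (iv) and monotone or dominated convergence give
\begin{equation}\label{lim}
N(R)\to0,\qquad D_1(R)\to D(\zeta):=\int\re\big(f(x)W_1(0,x)\big)\,dx\in(-\infty,\infty]
\end{equation}
as $R\to\infty$. For entire solutions we put $D(\zeta)=0$.

{\bf(Entire and global solutions).} We claim that
\begin{equation}\label{glob}
\iint|u|^p\re W_1\,dx\,dt+D(\zeta)\le0 .
\end{equation}
If $p<Q/(Q-2)$, this follows from \eqref{K1} as $R\to\infty$. If $p=Q/(Q-2)$, then \eqref{K1} shows that $|u|^p\re W_1$ is integrable. Hence $I^*(R)\to0$, and \eqref{glob} follows from \eqref{K2}. Since $\re W_1>0$, this proves Proposition \ref{prop:liou}.

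Next take $\zeta=ae^{i\theta}$ with $|\theta|<\pi/2$, where $\theta=0$ under (A). We have $|aW_1|\le1/\cos\theta$, and $aW_1\to e^{-i\theta}$ pointwise as $a\to\infty$. By Fatou's lemma and dominated convergence,
\begin{equation}\label{mass}
\liminf_{a\to\infty}\,aD(ae^{i\theta})\ge\int\re(e^{-i\theta}f)\,dx .
\end{equation}
Multiplying \eqref{glob} by $a$ and using Fatou's lemma again, we get
\[
\cos\theta\iint|u|^p\,dx\,dt+\int\re(e^{-i\theta}f)\,dx\le0 .
\]
The choice $\theta=0$ gives the inequality in (i). Under (B), the limits $\theta\to\pm\pi/2$ give $\int\im f\,dx=0$.

{\bf(Lifespan).} Under the assumptions of (ii), the right-hand side of \eqref{mass} is positive for some admissible $\theta$. We can therefore fix $\zeta$ such that $D(\zeta)>0$ for the initial value $f$. Let $u$ be a weak solution on $(0,T)$ with initial value $\ep f$. Both $D_1$ and $N$ are proportional to $\ep$. By \eqref{lim}, there are $R_0\ge|\zeta|^{1/2}$ and $c_f>0$, independent of $\ep$ and $u$, such that
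\[
D_1(R)-CN(R)\ge c_f\ep\qquad(R\ge R_0),
\]
where $C$ is the constant of Lemma \ref{lem:key}. We may assume $T>R_0^2$.

If $p<Q/(Q-2)$, then \eqref{K1} gives $c_f\ep\le CR^{Q-2p'}$ for $R_0\le R<\sqrt T$. This is the first bound, because $p'-\frac Q2=\frac1{p-1}-\frac{Q-2}2$.

If $p=Q/(Q-2)$, we average over scales as in \cite{IS,ISW} and put
\[
Y(R)=\int_{R_0}^RI^*(R')\,\frac{dR'}{R'} .
\]
At a given point, $\psi^*_{R'}\ne0$ requires $\rho<R'\le2\rho$. Also, $\psi^*_{R'}\le\psi_R$ for $R'\le R$. Hence $Y(R)\le(\log2)I(R)\le I(R)$, and \eqref{K2} yields
\[
\big(c_f\ep+Y(R)\big)^{p+4}\le CR\,Y'(R)\qquad\text{for a.e. }R\in(R_0,\sqrt T).
\]
Integrating, we obtain $\log(\sqrt T/R_0)\le C(c_f\ep)^{-(p+3)}$, which is the second bound.
\end{proof}

\section{The case $p>Q/(Q-2)$}\label{sec:super}

In this range both Proposition \ref{prop:liou} and the nonexistence under \eqref{sign} fail.

\begin{proposition}\label{prop:exist}
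Let $p>Q/(Q-2)$.
\begin{itemize}
\item[\bf(i)] Equation \eqref{eq} has a nonzero entire weak solution.
\item[\bf(ii)] For every $\ep>0$ there is $f\in C^\infty(G)$ with
\[
|f(x)|\le\ep(1+|x|)^{2-Q},\qquad 0\le\re f\in C_c^\infty(G),\qquad\int\re f\,dx>0,
\]
such that \eqref{cp} has a global weak solution.
\end{itemize}
\end{proposition}

\begin{remark}
The initial values in (ii) satisfy \eqref{sign}, and they belong to $L^2$ if $Q\ge5$. Their imaginary parts are not integrable, and the solutions are only shown to lie in $L^p_{\rm loc}$. We do not determine the thresholds for bounded solutions or for rapidly decaying data, which may be larger than $Q/(Q-2)$.
\end{remark}

We use the following properties of the heat kernel $h_\sigma$ of $\LL$ (see \cite[Chapter 1]{FS} and \cite[Chapter IV]{VSC}): $h_1$ is a strictly positive Schwartz function, and
\[
h_\sigma(x)=\sigma^{-Q/2}h_1(\sigma^{-1/2}x),\qquad \pa_\sigma h_\sigma=\LL h_\sigma .
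\]
The assumption on $p$ means that
\[
\omega:=\frac{(p-1)(Q-2)}2-1>0 .
\]
Let $0<\tau<\tau'\le\infty$. Since $h_\sigma\le C\sigma^{-Q/2}$, we have
\[
\int_\tau^\infty\sigma^{\frac{1+\omega/2}{p-1}}h_\sigma\,d\sigma\le C\tau^{-\frac{\omega}{2(p-1)}} .
\]
H\"older's inequality therefore gives
\begin{equation}\label{holder}
\Big(\int_\tau^{\tau'}h_\sigma\,d\sigma\Big)^p\le C\tau^{-\omega}\int_\tau^{\tau'}\tau^{\omega/2}\sigma^{-1-\omega/2}h_\sigma\,d\sigma .
\end{equation}

\begin{definition}
A function $u\in C^\infty(\R\times G)$ is a \emph{strict super-solution} if its defect $F[u]=Pu-|u|^p$ is real and positive everywhere.
\end{definition}

We shall remove the defect of a strict super-solution step by step. All perturbations have the form $\Pb\Phi$ with $\Phi$ real. They keep the defect real, because $P\Pb=\pa_t^2+\LL^2$.

Fix $K\ge1$ such that
\begin{equation}\label{elem}
|u+v|^p\le|u|^p+K(|u|^{p-1}|v|+|v|^p)\qquad(u,v\in\mathbb C).
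\end{equation}
A \emph{cube of size $d$} is a set $\{(t,x);\ |t-t_0|\le d^2,\ |x_0^{-1}x|\le d\}$. We write $|B|$ for the measure of a cube $B$.

\begin{lemma}\label{lem:block}
There are $c_1,\mu_0>0$ with the following property. If $B$ is a cube of size $d$ and $0<\mu\le\mu_0d^{-2p'}$, then there is $v\in C_c^\infty(\R\times G)$, supported in $B$, such that $Pv$ is real and
\begin{equation}\label{block}
Pv\ge K|v|^p+d^{-2}|v|-\mu,\qquad\iint|v|^p\,dx\,dt\ge c_1\mu|B| .
\end{equation}
\end{lemma}

\begin{proof}
We use translations and the scaling $v\mapsto d^{-2/(p-1)}v(d^{-2}t,d^{-1}x)$, under which $\mu$ is multiplied by $d^{-2p'}$. Thus we may assume $B=\{|t|\le1,\ |x|\le1\}$.

Let $0<\tau<1/4$, and define $\kappa$ on $[\tau,1]$ by
\[
\kappa(\tau)=\kappa'(\tau)=0,\qquad\kappa''(\sigma)=\tau^{\omega/2}\sigma^{-1-\omega/2}+\sigma^{-1/2}.
\]
Uniformly in $\tau$, we have $0\le\kappa,\kappa'\le C$, and $\kappa'\ge c$ on $[2\tau,1]$. Put
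\[
\Psi=\int_\tau^1\kappa h_\sigma\,d\sigma,\qquad S=\int_\tau^1h_\sigma\,d\sigma,\qquad
H=\int_\tau^1\tau^{\omega/2}\sigma^{-1-\omega/2}h_\sigma\,d\sigma .
\]
Integration by parts in $\sigma$ gives
\begin{gather*}
\LL\Psi=\kappa(1)h_1-\int_\tau^1\kappa'h_\sigma\,d\sigma,\\
\LL^2\Psi=\kappa(1)\LL h_1-\kappa'(1)h_1+\int_\tau^1\kappa''h_\sigma\,d\sigma .
\end{gather*}
For any $A\ge1$ we have $\sigma^{-1/2}\ge A$ when $\sigma\le A^{-2}$, and $h_\sigma\le C_A$ otherwise. Together with \eqref{holder}, this shows that
\begin{equation}\label{Psi}
\begin{gathered}
0\le\Psi\le CS,\qquad|\LL\Psi|\le C(S+1),\\
\LL^2\Psi\ge H+AS-C_A,\qquad S^p\le C\tau^{-\omega}H .
\end{gathered}
\end{equation}

Let $\chi(t)=\exp(-1/(1-t^2))$ for $|t|<1$, and $\chi(t)=0$ otherwise. Direct differentiation gives $\chi''-|\chi'|\ge-C\chi$ and $|\chi'|^p+\chi^p\le C\chi$. For $0<\delta\le1$, set
\[
v=\delta\,\Pb\big(\chi(t)\,\eta(|x|)\,\Psi(x)\big).
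\]
On $\frac12\le|x|\le1$, every derivative of $h_\sigma$ is bounded uniformly in $\sigma\in(0,1]$. Hence $|v|+|Pv|\le C\delta$ for $|x|\ge\frac12$.

For $|x|<\frac12$ we have $v=\delta(\chi'\Psi+i\chi\LL\Psi)$ and $Pv=\delta(\chi''\Psi+\chi\LL^2\Psi)$. Applying \eqref{Psi} with a large fixed $A$, we find
\begin{align*}
Pv-|v|&\ge\delta(\chi''-|\chi'|)\Psi+\delta\chi(\LL^2\Psi-|\LL\Psi|)\ge\delta\chi H-C\delta,\\
K|v|^p&\le C\delta^p(\chi S^p+1)\le C_0\delta^p\tau^{-\omega}\chi H+C\delta .
\end{align*}
We now determine $\tau$ by $C_0\delta^{p-1}\tau^{-\omega}=1$; then $\tau\to0$ as $\delta\to0$. It follows that $Pv\ge K|v|^p+|v|-C_1\delta$ everywhere, and we take $\delta=\mu/C_1$.

Finally, $h_\sigma(x)\ge c\tau^{-Q/2}$ for $|x|\le\sqrt\tau$ and $2\tau\le\sigma\le3\tau$. For small $\tau$ this gives $-\LL\Psi\ge c\tau^{1-Q/2}$ on $|x|\le\sqrt\tau$. Since $|v|\ge\delta\chi|\LL\Psi|$ there,
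\[
\iint|v|^p\,dx\,dt\ge c\,\delta^p\tau^{p(1-Q/2)+Q/2}=c\,\delta^p\tau^{-\omega}=c\,\delta/C_0 .
\]
This proves the second inequality in \eqref{block}.
\end{proof}

\begin{lemma}\label{lem:step}
There is $c_2\in(0,1)$ with the following property. Let $u$ be a strict super-solution, let $\Omega\subset\R\times G$ be bounded, open and nonempty, and put $e=\iint_\Omega F[u]\,dx\,dt$. Then there is $v\in C_c^\infty(\Omega)$ such that $u+v$ is a strict super-solution and
\[
\iint|v|^p\,dx\,dt\le e,\qquad\iint_\Omega F[u+v]\,dx\,dt\le(1-c_2)e .
\]
\end{lemma}

\begin{proof}
The size $d>0$ will be chosen small depending on $u$ and $\Omega$. Let $\{B_j\}$ be a maximal family of disjoint cubes of size $d$ contained in $\Omega$; it is finite. Put $\mu_j=\frac12\min_{B_j}F[u]$.

By maximality, the concentric cubes of size $Cd$ cover the centres of all cubes of size $d$ contained in $\Omega$. As $d\to0$, the set of these centres exhausts $\Omega$. Moreover, $F[u]$ is uniformly continuous and bounded away from zero on $\overline\Omega$. So, for small $d$, we have $F[u]\le4\mu_j$ on the part of the $j$-th enlarged cube that lies in $\Omega$. Consequently
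\begin{equation}\label{cover}
c\,e\le\sum_j\mu_j|B_j|\le e/2,
\end{equation}
with $c$ independent of $u$ and $\Omega$.

For small $d$, Lemma \ref{lem:block} applies to each pair $(B_j,\mu_j)$ and gives a function $v_j$. Put $v=\sum_jv_j$ and $L=\sup_\Omega|u|$. By \eqref{elem} and \eqref{block}, on $B_j$ we have
\[
F[u+v]\ge F[u]-\mu_j+(d^{-2}-KL^{p-1})|v|\ge\tfrac12F[u]
\]
for small $d$. Hence $u+v$ is a strict super-solution.

We integrate the first inequality of \eqref{block} over $B_j$, where $Pv_j$ has integral zero. With the second inequality and \eqref{cover}, this gives
\[
\iint\big(|v|^p+d^{-2}|v|\big)\,dx\,dt\le e,\qquad\iint|v|^p\,dx\,dt\ge cc_1e .
\]
For $|u|\le L$ one has $|u+v|^p-|u|^p\ge\frac12|v|^p-C_L|v|$. Indeed, this is clear when $|v|$ exceeds a large multiple of $L$, and otherwise it follows from $|u+v|^p\ge|u|^p-pL^{p-1}|v|$. Therefore
\[
\iint_\Omega F[u+v]\,dx\,dt=e-\iint\big(|u+v|^p-|u|^p\big)\,dx\,dt\le\big(1-\tfrac12cc_1+C_Ld^2\big)e .
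\]
For small $d$ the lemma follows with $c_2=\min\{\frac14cc_1,\frac12\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
We first find a strict super-solution. The function
\[
U=\int_1^\infty(1-\sigma^{-\omega/2})h_\sigma\,d\sigma
\]
is smooth and positive. It satisfies $U\le C(1+|x|)^{2-Q}$, because $h_\sigma(x)\le C(\sqrt\sigma+|x|)^{-Q}$. By integration by parts and \eqref{holder},
\[
-\LL U=\frac\omega2\int_1^\infty\sigma^{-1-\omega/2}h_\sigma\,d\sigma\ge cU^p .
\]
Since $P(-iU)=-\LL U$, the function $-i\ep_1U$ is a strict super-solution for all small $\ep_1>0$. Fix a nonzero, nonnegative $g\in C_c^\infty(G)$. If $\ep_2>0$ is small depending on $\ep_1$, then the compactly supported perturbation in
\[
u_0=-i\ep_1U+\ep_2\Pb\big(t\,\eta(|t|)\,g(x)\big)
\]
keeps the defect real and positive. For small $\ep_1$ and $\ep_2$, the initial value $f=u_0(0,\cdot)=\ep_2g-i\ep_1U$ has the properties listed in (ii).

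In the coordinates $(t,\xi_1,\dots,\xi_r)$, divide $\R\times G$, up to a null set, into the open unit boxes of the integer lattice. None of these boxes meets $\{t=0\}$. Applying Lemma \ref{lem:step} repeatedly in every box $\Omega$, we obtain strict super-solutions $u_n$ with $u_n(0,\cdot)=f$. The quantities $e_n=\iint_\Omega F[u_n]\,dx\,dt$ satisfy
\[
e_n\le(1-c_2)^ne_0,\qquad\|u_{n+1}-u_n\|_{L^p(\Omega)}^p\le e_n .
\]
Hence $u_n$ converges in $L^p_{\rm loc}(\R\times G)$ to some $u$, and $F[u_n]\to0$ in $L^1_{\rm loc}(\R\times G)$.

We multiply $Pu_n=|u_n|^p+F[u_n]$ by a test function, integrate by parts over $\R\times G$ or over $(0,\infty)\times G$, and let $n\to\infty$. This shows that $u$ is an entire weak solution, and also a global weak solution of \eqref{cp}. Finally, $u_n-u_0$ has compact support in each box, so
\[
\iint_\Omega|u|^p\,dx\,dt=\lim_{n\to\infty}\iint_\Omega Pu_n\,dx\,dt=\iint_\Omega Pu_0\,dx\,dt>0 .
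\]
Thus $u\ne0$.
\end{proof}

\section{The case of square integrable initial values}\label{sec:L2}

On $\R^n$, problem \eqref{cp} has a local solution for every $f\in L^2$ when $p\le1+4/n$ (see \cite{Ts,CW}). Inequality \eqref{K1} holds for all $p>1$, and it shows that no such range of $p$ need exist on a non-abelian group.

\begin{proposition}
Suppose that the form $\ell([\cdot,\cdot])$ on $V_1$ has rank two for some $\ell\in V_2^*$. This holds, for example, on $\HH^1$, on the Engel group and on all free stratified groups of step at least two. Then there is a nonnegative, compactly supported $f\in L^2(G)$ such that ${\rm LifeSpan}(\ep f)=0$ for all $\ep>0$ and all $p>1$.
\end{proposition}

\begin{proof}
We use this $\ell$ in Section \ref{sec:pre}, so that $k=1$. Put $\mathcal K=q/(q^2+s^2)$ and $O_R=\{x;\ \rho(0,x)<R/2\}$. Let $f\ge0$, and suppose that a weak solution with initial value $\ep f$ exists on $(0,T)$. For real $\zeta$ we have $N(R)=0$. Letting $\zeta\downarrow0$ in \eqref{K1}, we obtain by Fatou's lemma
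\begin{equation}\label{nec}
\ep\int_{O_R}f\,\mathcal K\,dx\le CR^{Q-2p'}\qquad(R^2<T).
\end{equation}

On the other hand, $\int_{|s|\le q}\mathcal K^2ds\ge1/(2q)$, and $1/q$ is not integrable near the origin of $\R^2$. Hence $\mathcal K\notin L^2(O_R)$ for every $R>0$. We can therefore choose $f_j\ge0$, vanishing outside $O_{1/j}$, with $\|f_j\|_{L^2}\le1$ and $\int f_j\mathcal K\,dx\ge4^j$. The function $f=\sum_{j\ge1}2^{-j}f_j$ belongs to $L^2$, has compact support, and violates \eqref{nec} for every $R>0$.
\end{proof}

\end{document}
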